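\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\K{{\mathbb K}}
\def\T{{\mathbb T}}
\def\Z{{\mathbb Z}}
\def\cL{\mathcal L}
\def\cE{\mathcal E}
\def\cK{\mathcal K}
\def\cC{\mathcal C}
\def\re{\operatorname{Re}}
\newcommand\cro[1]{\langle #1\rangle}
\newcommand\ov[1]{\overline{#1}}

\begin{document}

\title[Weak dispersion prevents shocks]{Arbitrarily weak dispersion prevents shock formation in the fractional KdV equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35A01, 35B44, 35B45, 35L67, 35Q53}
\keywords{Fractional KdV equation, wave breaking, low regularity well-posedness, interaction Morawetz estimates}

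\begin{abstract}
We study the equation
$$\partial_tu-D^\alpha\partial_xu=\partial_x(u^2)$$
on the line and on the torus. For every $0<\alpha<1$, we prove that a smooth solution can be continued as long as its total variation stays bounded. Thus the shocks of Burgers' equation are suppressed by a dispersion of any positive order. For $\alpha\le\frac15$ on the line, we obtain a continuation criterion down to the scaling exponent.

We also prove local well-posedness in $H^s$, in the sense of continuous extension of the smooth flow, for
$$s>\max\{\tfrac12,\tfrac56-\tfrac{2\alpha}3\}\ \text{ on }\R,\qquad s>\max\{\tfrac12,\tfrac56-\tfrac\alpha2\}\ \text{ on }\T .$$
The previously known thresholds tend to the Burgers exponent $\frac32$ as $\alpha\to0$. Our result shows that the true threshold is discontinuous at $\alpha=0$.

The proof uses frequency projections adapted to the solution to arbitrarily high order, and interaction Morawetz estimates built on them.
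\end{abstract}

\maketitle

\section{Introduction}

\subsection{Weak dispersion and shocks}
We consider real-valued solutions of the fractional KdV equation
\begin{equation}\label{eq}
\partial_tu-D^\alpha\partial_xu=\partial_x(u^2),\qquad u(0)=u_0,
\end{equation}
where $x\in\K=\R$ or $\T$, and $D^\alpha$ has symbol $|\xi|^\alpha$. The flow conserves the $L^2$ norm and commutes with the scaling
\begin{equation}\label{scaling}
u^{(\lambda)}(t,x)=\lambda^\alpha u(\lambda^{1+\alpha}t,\lambda x).
\end{equation}

For $\alpha=0$, \eqref{eq} is Burgers' equation in a moving frame. Smooth solutions then form shocks: the slope becomes infinite, while the amplitude and the total variation remain constant. Singularities also form for $-1\le\alpha<0$, see \cite{CCG,Hur,OP}.

For $\alpha>0$ the situation is expected to be different. Following Linares, Pilod and Saut \cite{LPS}, Klein and Saut \cite{KS} conjectured that there is no \emph{hyperbolic} blow-up, that is, no blow-up of the slope at bounded amplitude. Their simulations indicate that for $\alpha\le\frac12$ solutions may blow up by concentration instead. The conjecture is most delicate for small $\alpha$, where the dispersive term is of barely higher order than the nonlinear one.

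\subsection{Review of the Cauchy theory}
The energy method gives local well-posedness in $H^s$ for $s>\frac32$ \cite{ABFS}, and this is optimal for Burgers' equation \cite{LPS}. For $\alpha\ge1$, the gauge transform of Tao \cite{Tao} and its extensions \cite{HIKK,AL} lead to much lower regularities.

For $0<\alpha<1$, local well-posedness on the line was proved for $s>\frac32-\frac{3\alpha}8$ in \cite{LPS}, and for $s>\frac32-\frac{5\alpha}4$ in \cite{MPV1}. On the torus, J\"ockel \cite{Jo} reached $s>\frac32-\alpha$. A paradifferential gauge was studied by Said \cite{Said}.

The closest work, and our starting point, is that of Molinet, Pilod and Vento \cite{MPV2}. On both $\R$ and $\T$, they obtain local well-posedness and \emph{a priori} estimates for, respectively,
$$s>\max\Big\{1-\frac{3\alpha}4,\ \frac32(1-\alpha),\ \frac32-\frac\alpha{1-\alpha}\Big\},\qquad
s>\max\Big\{\frac12-\frac\alpha4,\ 1-\alpha,\ \frac32-\frac\alpha{1-\alpha}\Big\}.$$

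All these exponents tend to $\frac32$ as $\alpha\to0$. On the other hand, the generic first singularity $x^{1/3}$ of Burgers' equation lies locally in $H^s$ only for $s<\frac56$, and a jump only for $s<\frac12$. For small $\alpha$, these results therefore exclude neither.

\subsection{Statements of the results}
Throughout, $0<\alpha<1$. We set
$$\kappa=\alpha\ \text{ on the line},\qquad\kappa=0\ \text{ on the torus},\qquad\ell=\frac13-\frac\kappa6,$$
and
\begin{equation}\label{exponents}
s_\alpha=\max\Big\{\frac12,\frac56-\frac\alpha2-\frac\kappa6\Big\},\qquad
\tilde s_\alpha=\max\Big\{\frac12,\frac23-\frac\alpha2-\frac\kappa3\Big\},\qquad
\gamma_\alpha=\tilde s_\alpha+\ell .
\end{equation}
Thus $\gamma_\alpha=\max\{1-\alpha,\frac{5-\alpha}6\}$ on $\R$, and $\gamma_\alpha=\max\{1-\frac\alpha2,\frac56\}$ on $\T$. The important point is that $\gamma_\alpha<1$ for every $\alpha>0$.

\begin{theorem}[Absence of shocks]\label{th:shock}
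Let $\K\in\{\R,\T\}$ and $0<\alpha<1$. Let $u\in C([0,T^*):H^\infty(\K))$ be a maximal solution of \eqref{eq}. If $T^*<\infty$, then
$$\limsup_{t\to T^*}\|\partial_xu(t)\|_{L^1}=\infty .$$
More precisely, $\limsup_{t\to T^*}\ \sup_{N>1}N^\gamma\|P_Nu(t)\|_{L^1}=\infty$ for every $\gamma>\gamma_\alpha$, where $P_N$ are the Littlewood--Paley projections.
\end{theorem}

The following consequence is immediate.

\begin{corollary}
A smooth solution that remains bounded, and has a bounded number of intervals of monotonicity, cannot break in finite time.
\end{corollary}

\begin{remark}
The space $\dot B^\gamma_{1,\infty}$ is invariant under \eqref{scaling} for $\gamma=1-\alpha$. Hence on the line, for $\alpha\le\frac15$, Theorem \ref{th:shock} covers every subcritical exponent $\gamma$.
\end{remark}

\begin{theorem}[A priori estimates and local well-posedness]\label{th:lwp}
Let $\K\in\{\R,\T\}$, $0<\alpha<1$, $\tilde s_\alpha<s\le3$ and $R>0$. Set $T=c(1+R)^{-(1+\alpha)/\alpha}$, with $c=c(\alpha,s)>0$ small.
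\begin{itemize}
\item[(i)] If $u_0\in H^\infty(\K)$ and $\|u_0\|_{H^s}<R$, then the solution is smooth on $[0,T]$ and $\sup_{[0,T]}\|u(t)\|_{H^s}\le C(R)$.
\item[(ii)] If $s>s_\alpha$, the map $u_0\mapsto u$ extends uniquely to a continuous map from the ball $\{\|u_0\|_{H^s}<R\}$ into $C([0,T]:H^s(\K))$. Its values solve \eqref{eq}.
\end{itemize}
\end{theorem}

\begin{remark}
Part (i) improves the exponent of \cite{MPV2} for all $\alpha<\frac12$, and part (ii) for all $\alpha<\frac23$. Since $s_\alpha<\frac56$, the well-posedness threshold drops by at least $\frac23$ of a derivative as soon as $\alpha>0$. In particular, data with an $x^{1/3}$ singularity are always admissible.
\end{remark}

\begin{remark}
Theorem \ref{th:shock} proves the conjecture of \cite{KS} for all $0<\alpha<1$ in the class of bounded variation, which contains every singularity formed by Burgers' equation from smooth localized data. We do not prove it under a bound on the amplitude alone. In Theorem \ref{th:lwp}, rough solutions are unique as limits of smooth ones. We claim neither the stronger uniqueness statements of \cite{MPV2}, nor that $s_\alpha$ is optimal.
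\end{remark}

\subsection{Strategy of the proof}
A wave of frequency $N$ is transported by the low frequencies of $u$, which are far from Lipschitz here. A normal form removes the resulting error $\partial_xu_{low}$, but replaces it by $N^{-\alpha}u_{low}\,\partial_xu_{low}$. This gains only $\alpha$ derivatives.

We iterate the procedure about $2/\alpha$ times, at the level of operators. At each step, a term falls into one of two classes. If it has a single dominant low frequency, it is nonresonant and can be removed. If it has two comparable ones, they share the derivative and the term can be estimated. This associates to each Fourier multiplier an operator that almost commutes with the flow. The construction is in the spirit of adiabatic invariants to all orders \cite{Kr}, and of iterated conjugations to constant coefficients \cite{BBM}.

Dispersion is then exploited through interaction Morawetz estimates, as in Planchon and Vega \cite{PV}. From Ifrim and Tataru \cite{IT} we take the bootstrap of density-flux identities and translated bilinear estimates with frequency envelopes. Here the usual momentum is not approximately conserved, and we replace it by the adapted version of $-i\partial_x$. The self-adjointness of this operator provides the cancellation needed to keep the estimate coercive.

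The Morawetz estimate forces each frequency to spread. If the total variation is bounded, this makes $u$ small in $H^s$, $s<\frac23$, at some time in every unit interval of a rescaled problem. Since $\tilde s_\alpha<\frac23$, the \emph{a priori} estimate can be restarted indefinitely. Well-posedness follows from a bound for the linearized equation, as in \cite{AL}.

Section \ref{S2} fixes the notation and states the main estimate. The adapted operators are constructed in Section \ref{S3}, and the equation is reduced at a fixed frequency in Section \ref{S4}. Section \ref{S5} proves the main estimate, Section \ref{S6} treats the linearized equation, and Section \ref{S7} proves the theorems. The line and the torus are handled together.

\section{Notation, function spaces and preliminary estimates}\label{S2}

\subsection{Notation}
In Sections \ref{S2}--\ref{S6}, $\K$ is $\R$ or $\R/L\Z$ with $L\ge1$, and no constant depends on $L$. Time ranges over $[0,T]$, $T\le1$. We write $\|\cdot\|_p$ for spatial norms, $L^pL^q=L^p_tL^q_x$, $L^p=L^pL^p$, $f^y=f(\cdot+y)$, $D=-i\partial_x$ and $\omega(\xi)=\xi|\xi|^\alpha$.

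We fix $s\in(\tilde s_\alpha,1)$. Then
\begin{equation}\label{num}
s>\tfrac12,\qquad 2s>1-\alpha-\tfrac\kappa2+\ell,\qquad s>2\ell-\alpha+\tfrac\kappa2,\qquad 3s>1-2\alpha+3\ell .
\end{equation}
The following parameters are chosen in this order: a small $\sigma<\frac1{100}$; a ratio $q>1$ with $q-1\ll\sigma$; an integer $M\ge2/\alpha$; a large $\Theta$; a small $\varepsilon<1/\Theta$; a large $N_*$; a large $\Lambda_0$; a small $\delta$.

Frequencies $N,\nu,\lambda,\mu$ range over $\{1,q,q^2,\dots\}$. We use a decomposition $1=\sum P_N$ with smooth, real, even symbols. The symbol of $P_1$ is supported in $|\xi|\le q$, and that of $P_N$, $N>1$, in $N/q\le|\xi|\le qN$. We write $u_N=P_Nu$, and $u_N^+=P_N^+u$ for its positive frequency part when $N>1$. Two frequencies are \emph{near} if the ratio of the larger to the smaller is less than $\frac32$. They are \emph{separated} if this ratio is at least $1+\sigma$.

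A multilinear operator has \emph{size} $m$ if it is a superposition $\int\prod_jf_j^{y_j}\,d\mathfrak m(y)$ of products of translates, with $\int d|\mathfrak m|\lesssim m$. Sizes multiply under composition. Suppose the symbol, as a function of the input and possibly the output frequencies, is supported in a box of sides $R_j$, with derivatives bounded by $C_km\prod R_j^{-k_j}$. Then, by Fourier inversion, the operator has size $m$ and its kernel decays rapidly at the scales $R_j^{-1}$. We call such a symbol \emph{regular of size $m$}.

We recall (see \cite[Proposition A.1]{MPV2}) that
\begin{equation}\label{res}
|\omega(\xi_0)+\omega(\xi_1)+\omega(\xi_2)|\sim\min|\xi_j|\,\max|\xi_j|^\alpha\qquad\text{if }\xi_0+\xi_1+\xi_2=0 .
\end{equation}

\subsection{The main estimate}
An \emph{envelope} is a positive sequence $(c_N)$ such that $c_1\le\delta$, $N^sc_N$ is nonincreasing, and $N^{10}c_N$ is nondecreasing. In particular $c_N\le\delta N^{-s}$.

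\begin{proposition}\label{main}
Let $(c_N)$ be an envelope. Let $u\in C([0,T]:H^\infty)$ solve \eqref{eq}, with
$$\|u_1(0)\|_\infty\le\delta,\qquad\|\partial_xu_1(0)\|_2\le c_1,\qquad\|u_N(0)\|_2\le c_N\quad(N>1).$$
Then, with $\Lambda=\Lambda_0$, for all $N,N'>1$ and $y\in\R$,
\begin{gather}
\|u_1\|_{L^\infty}\le\Lambda\delta,\qquad\|\partial_xu_1\|_{L^\infty L^2}\le\Lambda c_1,\qquad\|u_N\|_{L^\infty L^2}\le\Lambda c_N,\label{E}\\
\|u_N\,u_{N'}^y\|_{L^2}\le\Lambda^2\min(N,N')^{-\kappa/2}c_Nc_{N'}\qquad\text{if $N,N'$ are separated},\label{B}\\
\|\partial_x(u_N^+\ov{u_{N'}^{+,y}})\|_{L^2}\le\Lambda^2\cro{Ny}N^{1-\kappa/2}c_N^2\qquad\text{otherwise}.\label{M}
\end{gather}
\end{proposition}

The best constant $\Lambda$ is continuous in $T$. We therefore assume, until the end of Section \ref{S5}, that \eqref{E}--\eqref{M} hold with $\Lambda=2\Lambda_0$. It suffices to recover them with a constant independent of $\Lambda_0$. Such constants are denoted by $C_0$. The constants implicit in $\lesssim$ may depend on $\Lambda_0$, but not on $\delta$. By \eqref{B}, the bound \eqref{M} holds up to a constant whenever $N\sim N'$.

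\subsection{Two elementary lemmas}

\begin{lemma}\label{GN}
If $f\in H^1(\K)$ and $Z=\|\partial_x|f|^2\|_2$, then
$$\|f\|_\infty\lesssim\|f\|_2+\|f\|_2^{1/3}Z^{1/3},\qquad\|f\|_2\lesssim\|f\|_1+\|f\|_1^{3/5}Z^{1/5}.$$
\end{lemma}

\begin{proof}
Let $A=\|f\|_\infty$. Then $|f|^2\ge A^2/2$ on an interval of length $d\gtrsim\min(1,A^4Z^{-2})$. Use $\|f\|_2^2\gtrsim A^2d$ for the first bound. Use $\|f\|_1\gtrsim Ad$ and $\|f\|_2^2\le A\|f\|_1$ for the second.
\end{proof}

Set $\beta_N(t)=\sum_{\lambda\le N}\lambda\|u_\lambda(t)\|_\infty$. Bernstein's inequality, Lemma \ref{GN} and \eqref{M} give
\begin{equation}\label{str}
\sum_\lambda\|u_\lambda\|_{L^\infty}\lesssim\delta,\qquad\|u_N\|_{L^6L^\infty}\lesssim N^\ell c_N\quad(N>1),\qquad\|\beta_N\|_{L^6_t}\lesssim\delta N^{1+\ell-s}.
\end{equation}

\begin{lemma}\label{inter}
Let $N\ge1$. Suppose that $\partial_t\rho=\partial_xJ+R$, and set
$$m=\|\rho\|_{L^\infty L^1}+\|R\|_{L^1}+N^{-\alpha}\|J\|_{L^\infty L^1}.$$
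Suppose the same for $\rho',J',R',m'$. Then
$$\Big|\iint(J\rho'-\rho J')\,dx\,dt\Big|\le C_0N^{\alpha-\kappa}mm'.$$
\end{lemma}

\begin{proof}
Differentiate $\iint h(x-x')\rho(x)\rho'(x')\,dx\,dx'$ in time. On the line take $h=\frac12\operatorname{sgn}$. On the torus take the sawtooth function, whose derivative is the Dirac mass minus $1/L$. The norms of $J,J'$ are needed only for the term $1/L$.
\end{proof}

\subsection{Function spaces}
For $N\ge N_*$ we define
\begin{align*}
\|f\|_{S_N}&=\|f\|_{L^\infty L^2}+N^{-\ell}\|f\|_{L^4L^\infty}+\sup_{\nu,y}\min(\nu,N)^{\kappa/2}c_\nu^{-1}\|fu_\nu^y\|_{L^2},\\
\|f\|_{Z_N}&=\|f\|_{L^\infty L^2}+\sup_{\nu,y}c_\nu^{-1}\|fu_\nu^y\|_{L^2},
\end{align*}
where $\nu>1$ ranges over the frequencies that are not near $N$. We set
$$\|F\|_{S_N'}=\sup\{\|Fg\|_{L^1}:\|g\|_{S_N}\le1\},$$
and define $Z_N'$ likewise. These norms are translation invariant and depend monotonically on the modulus of the function. The dual norms are bounded by the $L^1L^2$ norm.

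\section{Adapted frequency projections}\label{S3}

Fix $N\ge N_*$. Let $V=\sum_{\mu\le\varepsilon N}u_\mu$ and
$$\cL_\theta=i\omega(D)+2V\partial_x+\theta V_x,\qquad\theta\in\{0,1,2\}.$$
The operator $\cL_1$ is skew-adjoint. Let $\cK_N$ be the class of operators $Ef(x)=\int K(t,x,y)f(x+y)\,dy$ with
\begin{equation}\label{ker}
|K|\lesssim\delta N^{1-\alpha}\cro{Ny}^{-10},\qquad|\partial_xK|\lesssim\beta_N(t)N^{1-\alpha}\cro{Ny}^{-10}.
\end{equation}
This class is stable under adjoints, products, and composition with smooth multipliers at scale $N$. Its elements have norm $O(\delta N^{-\alpha})$ on all the spaces above.

\begin{proposition}\label{dress}
Let $\theta\in\{0,1,2\}$, and let $a$ be a real symbol with $a(N\cdot)$ a fixed element of $C_c^\infty(0.9,1.1)$. There is an operator $A=a(D)-E$, with $E\in\cK_N$, such that
$$\cE(A):=\partial_tA+A\cL_\theta-\cL_1A$$
has norm $O(\delta)$ from $S_N$ to $S_N'$. If $s>s_\alpha$, it also has norm $O(\delta)$ from $Z_N$ to $Z_N'$.

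The operator $A$ acts only on frequencies within $C_M\varepsilon N$ of the support of $a$, and moves them by at most $C_M\varepsilon N$. If $\theta=1$, it can be chosen self-adjoint.
\end{proposition}

\begin{proof}
A \emph{term of order $n$} is a multilinear operator $f\mapsto\Pi(u_{\lambda_1},\dots,u_{\lambda_n},f)$ with a regular symbol $m(\eta_1,\dots,\eta_n,\xi)$ at the scales $\lambda_1,\dots,\lambda_n,N$, where $\lambda_*:=\max\lambda_j\le2^n\varepsilon N$. We call it a \emph{correction} if it has size $N^{-n\alpha}$, and a \emph{source} if it has size $\lambda_*N^{-(n-1)\alpha}$. A source is \emph{isolated} if $\lambda_*>\Theta$ and all the other $\lambda_j$ are less than $\lambda_*/\Theta$. All sums below contain boundedly many terms for each $(\lambda_1,\dots,\lambda_n)$.

\smallskip\noindent\textbf{Step 1: the induction.}
The operator $\cE(a(D))$ is linear in $V$, with symbol
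$$2i\xi\big(a(\xi+\eta)-a(\xi)\big)+i\eta\big(\theta a(\xi+\eta)-a(\xi)\big).$$
It is therefore a sum of sources of order $1$.

Consider an isolated source of order $n$, with symbol $m_0$, and set
$$\Omega=\omega\Big(\xi+\sum_j\eta_j\Big)-\omega(\xi)-\sum_{\lambda_j>1}\omega(\eta_j).$$
Since $\Theta$ is large and $\varepsilon$ is small, $|\Omega|\sim\lambda_*N^\alpha$. A derivative in $\eta_j$ costs at most $\lambda_j^{-1}$, and one in $\xi$ costs $N^{-1}$. Thus $m=m_0/(i\Omega)$ defines a correction $\Pi$ of order $n$. In $\cE(\Pi)$, the dispersive terms have symbol $-i\Omega m$, and cancel the source. The remaining terms are the following.

First, the terms containing $V$. If $\eta$ is the frequency of $u_\mu$, their symbol is
$$i(2\xi+\theta\eta)\,m(\eta_1,\dots,\eta_n,\xi+\eta)-i\Big(2\xi+2\sum\eta_j+\eta\Big)m(\eta_1,\dots,\eta_n,\xi).$$
It has size $(\mu+\lambda_*)N^{-n\alpha}$, so these are sources of order $n+1$.

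Second, for $\lambda_j>1$, the terms where $u_{\lambda_j}$ is replaced by $\partial_xP_{\lambda_j}(u^2)$. The low-high interactions in $u^2$ give sources of order $n+1$. The others contain
\begin{equation}\label{hh}
\partial_xP_{\lambda_j}(u_\nu u_{\nu'}),\qquad\nu\sim\nu'\gtrsim\lambda_j .
\end{equation}

Third, for $\lambda_j=1$, the terms where $u_1$ is replaced by $\partial_tu_1$.

We remove in this way the isolated sources of orders $1,\dots,M$, and let $A$ be $a(D)$ plus all the corrections. The bounds \eqref{ker} follow from \eqref{str}. The support properties are clear from the construction.

\smallskip\noindent\textbf{Step 2: the remainders.}
Let $f,g$ have norm $1$. We estimate $\|g\,\cE(A)f\|_{L^1}$. Factors of $u$ that are not mentioned are placed in $L^\infty$ and summed by \eqref{str}.

Sources of order $M+1$, and sources with $\lambda_*\le\Theta$, have size $O(1)$ and contribute $O(\delta)$. So do the terms containing $\partial_tu_1$, which is $O(\delta)$ in $L^\infty$.

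Any other non-isolated source has size $O(\lambda_*N^{-\alpha})$, and has two factors at frequencies comparable to $\lambda_*$ and larger than $1$. Pair one with $f$ and the other with $g$. The total is $\lesssim\sum\lambda_*c_{\lambda_*}^2\lesssim\delta^2$.

Consider finally \eqref{hh}. If $\nu$ or $\nu'$ equals $1$, we use $L^\infty$ bounds. Otherwise, if neither is near $N$, the same pairing gives $\sum_\nu\sum_{\lambda_j\lesssim\nu}\lambda_jc_\nu^2\lesssim\delta^2$. If one of them is near $N$, the two frequencies have opposite signs, since $\lambda_j\ll N$. Then \eqref{M} and $\|fg\|_{L^2}\le N^\ell$ give, for $f,g\in S_N$, the bound
$$(\log N)\,N^{-\alpha}N^{1-\kappa/2}c_N^2N^\ell\lesssim\delta^2,$$
by \eqref{num}. For $f,g\in Z_N$ and $s>s_\alpha$, we place both factors in $L^2L^\infty$ instead. This gives $N^{1-\alpha+2\ell}c_N^2\lesssim\delta^2$.

If $\theta=1$, then $\cE(A^*)=\cE(A)^*$. The estimates are invariant under adjoints, so we may replace $A$ by $\frac12(A+A^*)$.
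\end{proof}

\section{The equation at a fixed frequency}\label{S4}

We first record how a bilinear operator commutes with transport.

\begin{lemma}\label{transport}
Let $\Pi$ be bilinear, with a regular symbol of size $m$ localized at output frequency $N_0$ and input frequencies $N_1,N_2$. Suppose that $I=\{j:N_j\ge\Theta\mu\}$ is not empty. Then
$${\bf 1}_{1\in I}\,\Pi(u_\mu\partial_xf_1,f_2)+{\bf 1}_{2\in I}\,\Pi(f_1,u_\mu\partial_xf_2)-{\bf 1}_{0\in I}\,u_\mu\partial_x\Pi(f_1,f_2)$$
is a trilinear operator in $(u_\mu,f_1,f_2)$ of size $\mu m$.
\end{lemma}

\begin{proof}
Let $b(\xi_0,\xi_1,\xi_2)$ be the symbol, where $-\xi_0$ is the output frequency. Let $\eta$ be the frequency of $u_\mu$, so that $\xi_0+\xi_1+\xi_2+\eta=0$ in the trilinear expression. Up to $O(\mu m)$, the $j$-th term has symbol $i\xi_jb$, with $\xi_j$ shifted by $\eta$ in $b$. Removing the shift costs a regular symbol of size $\mu m$. It remains to note that $\sum_{j\in I}\xi_j=-\eta-\sum_{j\notin I}\xi_j=O(\mu)$.
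\end{proof}

Let $N\ge N_*$. Let $\tilde P$ and $\chi$ be smooth real multipliers, supported in $[0.9N,1.1N]$ and $[0.94N,1.06N]$, and equal to $1$ on $[0.92N,1.08N]$ and $[0.95N,1.05N]$ respectively. Since $u^2=2Vu-V^2+(u-V)^2$,
$$\chi(\partial_t-\cL_2)\tilde Pu=\chi\,\partial_x(u-V)^2 .$$
Let $B$ be the bilinear expression in $(u-V,u-V)$ with symbol
$$\frac{\xi\,\tilde P(\xi)}{\omega(\xi)-\omega(\xi_1)-\omega(\xi_2)},\qquad\xi=\xi_1+\xi_2,$$
and set $v=\tilde Pu+B$. By \eqref{res}, $B$ is a sum over $\nu\sim\nu'\gtrsim N$ of operators of size $\nu^{-\alpha}$ applied to $(u_\nu,u_{\nu'})$. From \eqref{str} and \eqref{num} we get
\begin{equation}\label{Bsmall}
\begin{gathered}
\|B\|_{L^\infty L^2}+N^{-\ell}\|B\|_{L^4L^\infty}+N^{\kappa/2}\|B\|_{L^2L^\infty}\lesssim\delta c_N,\\
\|B\|_{L^2}\lesssim N^{\ell-\alpha}c_N^2 .
\end{gathered}
\end{equation}
Together with \eqref{B}, this gives $\|v\|_{S_N}\lesssim c_N$.

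\begin{proposition}\label{nf}
There is a real function $W$ such that
$$\chi(\partial_t-\cL_2)v=iWv+F,\qquad\|F\|_{S_N'}\lesssim\delta c_N,\qquad\|\partial_xW\|_{L^2}\lesssim N^{2-\alpha-\kappa/2}c_N^2 .$$
\end{proposition}

\begin{proof}
The quadratic terms cancel by the choice of $B$, so the left side is a cubic expression $\cC$ in $u$. Its symbol is purely imaginary.

By Lemma \ref{transport}, the transport terms with coefficient $u_\mu$ add up to operators of size $\mu\nu^{-\alpha}$. The terms containing $\partial_xu_\mu$ have the same size. So do the terms with $\varepsilon N<\mu\le N/\Theta$ that are missing from $\cL_2B$. The remaining terms have size $\nu^{1-\alpha}$, with one input at frequency $\sim\nu$ and two comparable inputs at frequency $\gtrsim\nu$. Thus $\cC$ is a sum of operators of size $\nu_3^{1-\alpha}$ applied to $(u_{\nu_1},u_{\nu_2},u_{\nu_3})$, where
$$\nu_1\ge\nu_2\ge\nu_3,\qquad\nu_1\sim\nu_2\gtrsim N .$$
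We multiply by $g$, with $\|g\|_{S_N}\le1$, and estimate in $L^1$.

\smallskip\noindent\textbf{Region A}: $\nu_1\ge\frac32N$. Pair $g$ with $u_{\nu_1}$, and place $u_{\nu_3}$ in $L^2L^\infty$. Since $N^{-\kappa/2}c_{\nu_1}\le\nu_1^{-\kappa/2}c_N$, we obtain
$$\delta^2c_N\sum_{\nu_3\le\nu_1}\nu_3^{1-\alpha+\ell-s}\nu_1^{-s-\kappa/2}\lesssim\delta^2c_N .$$

\noindent\textbf{Region B}: $\nu_1<\frac32N$ and $\nu_3\le\frac23N$. If $\nu_3=1$, we use $L^\infty$ bounds. Otherwise, pair $g$ with $u_{\nu_3}$, and use $\|u_{\nu_1}u_{\nu_2}^y\|_{L^2}\lesssim N^\ell c_N^2$. We obtain
$$\delta^2c_N\sum_{\nu_3\le N}\nu_3^{1-\alpha-\kappa/2-s}N^{\ell-s}\lesssim\delta^2c_N .$$

\noindent\textbf{Region C}: all the $\nu_j$ are near $N$. The output lies in the support of $\chi$, so exactly one input has negative frequency. This part of $\cC$ therefore acts on $(u^+,\ov{u^+},u^+)$ with a symbol $im(\xi_1,\xi_2,\xi_3)$, where $m$ is real and regular of size $N^{1-\alpha}$ at scale $N$.

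The function $d(\xi)=m(\xi,\xi,\xi)$ is supported where $\tilde P=1$. Set
$$W=\re\big(d(D)u\cdot\ov{\tilde Pu}\big).$$
The bound for $\partial_xW$ follows from \eqref{M}. The symbols of this part of $\cC$ and of $iW\tilde Pu$ agree when $\xi_1=\xi_2=\xi_3$. By Taylor's formula, their difference is
$$(\xi_1-\xi_2)m_1+(\xi_3-\xi_2)m_2,$$
with $m_1,m_2$ regular of size $N^{-\alpha}$. Each of the two terms contains a factor to which \eqref{M} applies. Their contribution is
$$\lesssim N^{-\alpha}\cdot N^{1-\kappa/2}c_N^2\cdot N^\ell c_N\lesssim\delta^2c_N .$$
Finally, we may replace $W\tilde Pu$ by $Wv$, since
$$\|WB\|_{L^1L^2}\le\|W\|_{L^2L^\infty}\|B\|_{L^2}\lesssim N^{1-2\alpha+3\ell}c_N^4\lesssim\delta^3c_N .$$
Each of these bounds used \eqref{num}.
\end{proof}

For $E\in\cK_N$, or for a smooth multiplier $E$ at scale $N$, the kernel bound gives
\begin{equation}\label{comm}
\|g\,[E,W]f\|_{L^1}\lesssim N^{-1}\|\partial_xW\|_{L^2}\sup_y\|gf^y\|_{L^2}\lesssim\delta^2\|f\|_{S_N}\|g\|_{S_N}.
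\end{equation}

\begin{corollary}\label{good}
Let $a$ be supported in $[0.96N,1.04N]$. Let $A$ be given by Proposition \ref{dress} with $\theta=2$, and set $w=Av$. Then
\begin{equation}\label{eqw}
\partial_tw=\cL_1w+iWw+F,\qquad\|w\|_{S_N}\lesssim c_N,\qquad\|F\|_{S_N'}\lesssim\delta c_N,
\end{equation}
and $\|w\|_{L^\infty L^2}\le C_0c_N$. If $a=1$ within distance $(q-1)N/2$ of the support of $P_{N'}^+$, then
\begin{equation}\label{back}
u_{N'}^+=(P_{N'}^++E')w+e,\qquad E'\in\cK_N,\qquad\|e\|_{L^\infty L^2}+N^{\kappa/2}\|e\|_{L^2L^\infty}\lesssim\delta c_N .
\end{equation}
\end{corollary}

\begin{proof}
Since $A=A\chi$, we have $(\partial_t-\cL_1)w=A\chi(\partial_t-\cL_2)v+\cE(A)v$. Thus \eqref{eqw} follows from Propositions \ref{dress} and \ref{nf} and from \eqref{comm}. As $\cL_1+iW$ is skew-adjoint,
$$\|w(t)\|_2^2\le\|w(0)\|_2^2+2\|Fw\|_{L^1}\le C_0c_N^2 .$$
Next, $w=(1-E)v-(1-a(D))v$. For small $\varepsilon$ we have $P_{N'}^+E^j(1-a(D))=0$ when $j<M$. Hence
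$$u_{N'}^+=P_{N'}^+\sum_{j<M}E^jw+P_{N'}^+E^Mv-P_{N'}^+B .$$
The operator $E^M$ has norm $O(\delta N^{-2})$ on $L^2$. Bernstein's inequality and \eqref{Bsmall} conclude the proof.
\end{proof}

\section{Energy and interaction Morawetz estimates}\label{S5}

We now prove Proposition \ref{main}. We use Corollary \ref{good} with two symbols.
\begin{itemize}
\item The \emph{narrow} symbol equals $1$ on $[q^{-2}N,q^2N]$ and is supported in $[q^{-3}N,q^3N]$.
\item The \emph{wide} symbol equals $1$ for $|\xi-N|\le2\sigma N$ and is supported in $|\xi-N|\le3\sigma N$.
\end{itemize}

\subsection{Proof of \eqref{E}}
For $N\ge N_*$, Corollary \ref{good} gives $\|u_N\|_{L^\infty L^2}\le C_0c_N$. For $N<N_*$, the $L^2$ norm of $\partial_xP_N(u^2)$ is $O(\delta c_1)$ and its $L^\infty$ norm is $O(\delta^2)$. Since $e^{it\omega(D)}$ is bounded on $L^\infty$ at bounded frequencies, Duhamel's formula gives the remaining bounds.

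When $\min(N,N')<N_*$, the estimates \eqref{B} and \eqref{M} now follow from Bernstein's inequality. We assume below that $N,N'\ge N_*$.

\subsection{Proof of \eqref{B}}
Let $J_0(z,w)$ be the operator acting on $(z,\bar w)$ with symbol
$$j(\xi_1,\xi_2)=\frac{\omega(\xi_1)-\omega(\xi_2)}{\xi_1-\xi_2},$$
and let $J(z,w)=J_0(z,w)+2Vz\bar w$. If $z$ and $w$ both satisfy \eqref{eqw}, then $W$ cancels and
\begin{equation}\label{flux}
\partial_t(z\bar w)=\partial_xJ(z,w)+R,\qquad\|R\|_{L^1}\lesssim\delta c_N^2 .
\end{equation}

Let $N>N'$ be separated, and let $w,w'$ be the corresponding narrow functions. Set $X=\sup_y\|w\,w'^y\|_{L^2}$. The difference $J_0(w,w)-\omega'(N)|w|^2$ has size $(q-1)N^\alpha$, with a constant depending only on $\alpha$. The same holds for $w'$. Lemma \ref{inter}, applied to $|w|^2$ and $|w'^y|^2$, gives
$$\big(\omega'(N)-\omega'(N')\big)X^2\le C_0N^{\alpha-\kappa}c_N^2c_{N'}^2+\big(C_\alpha(q-1)+C\delta\big)N^\alpha X^2 .$$
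The coefficient on the left is at least $c_\alpha\sigma N^\alpha$, and $q-1\ll\sigma$. Hence
\begin{equation}\label{bil}
X\le C_0N^{-\kappa/2}c_Nc_{N'} .
\end{equation}
We insert \eqref{back} for both factors and place the remainders $e$ in $L^2L^\infty$. This gives \eqref{B} with a constant $C_0$.

\subsection{Proof of \eqref{M}}
Let $w$ be the wide function. Apply Proposition \ref{dress} with $\theta=1$ to a symbol equal to $\xi/N$ on the spectrum of $w$. We obtain a self-adjoint $E\in\cK_N$ such that, by \eqref{comm},
$$z=Dw-NEw$$
has the property that $z/N$ satisfies \eqref{eqw}. The spectra of $w$ and $z$ lie in $|\xi-N|\le4\sigma N$. For $h\in\R$ set
$$G_h=w\,\ov{w^h},\qquad\Psi_h=z\,\ov{w^h}-w\,\ov{z^h},$$
and let
$$X=\sup_h\cro{\sigma Nh}^{-1}\|\partial_xG_h\|_{L^2},\qquad Y=N^{1-\kappa/2}c_N^2 .$$
We will show that $X\le C_0Y$. By \eqref{str} and \eqref{num},
\begin{equation}\label{bG}
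\sup_h\|\beta_NG_h\|_{L^2}\lesssim\delta N^{1+2\ell-s}c_N^2\le\delta N^\alpha Y .
\end{equation}

\noindent\textbf{Step 1: $\Psi_h$ is close to $DG_h$.}
We have $DG_h-\Psi_h=N\big(Ew\,\ov{w^h}-w\,\ov{(Ew)^h}\big)$. Self-adjointness means that $K(x,y)=\ov{K(x+y,-y)}$. The expression in parentheses therefore equals
\begin{multline*}
\int K(x,y)\big(G_{h-y}(x+y)-G_{h-y}(x)\big)\,dy\\
+\int\big(K(x,y)-K(x+h-y,y)\big)G_{h-y}(x)\,dy .
\end{multline*}
By \eqref{ker} and \eqref{bG},
\begin{equation}\label{Psi}
\|\Psi_h-DG_h\|_{L^2}\lesssim\delta\cro{\sigma Nh}(X+Y).
\end{equation}

\noindent\textbf{Step 2: the interaction identity.}
Let $\rho=|w|^2$ and $p=\re(z\bar w)$. Their fluxes are $J_\rho=J(w,w)$ and $J_p=\re J(z,w)$. By \eqref{flux} and Lemma \ref{inter}, the quantity
$$\mathcal I_h=\iint\big(J_p\,\rho^h-p\,J_\rho^h-J_\rho\,p^h+\rho\,J_p^h\big)\,dx\,dt$$
satisfies $|\mathcal I_h|\le C_0N^{1+\alpha-\kappa}c_N^4=C_0N^{\alpha-1}Y^2$.

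The terms of $\mathcal I_h$ containing $V$ add up to $2\re\iint(V-V^h)\Psi_h\ov{G_h}$. Since $|V-V^h|\lesssim|h|\beta_N$, \eqref{bG} and \eqref{Psi} bound this by
$$C\delta N^{\alpha-1}\cro{\sigma Nh}^2(X+Y)^2 .$$

The other terms form the real part of a quadrilinear form in
$$\big(z\otimes\ov{w^h}-w\otimes\ov{z^h}\big)(\xi_1,\xi_4)\ \big(\bar w\otimes w^h\big)(\xi_2,\xi_3),$$
integrated over $\xi_1-\xi_4=\xi_2-\xi_3$. Its symbol is
$$j(\xi_1,\xi_2)-j(\xi_4,\xi_3)=(\xi_2-\xi_3)\,\mathfrak q(\xi_1,\dots,\xi_4),$$
where $\mathfrak q$ is an average of $\omega''$ over convex combinations of the $\xi_i$. If $\mathfrak q$ is replaced by $\omega''(N)$, the form becomes
$$\omega''(N)\re\iint\Psi_h\ov{DG_h}.$$
On the relevant box, $\mathfrak q-\omega''(N)$ is regular of size $\sigma N^{\alpha-1}$ at scale $\sigma N$, with constants depending only on $\alpha$. Its contribution is thus a superposition of products of translates of $\Psi_{h+y}$ and $\ov{DG_{h+y'}}$, with rapid decay in $\sigma Ny$ and $\sigma Ny'$. Using \eqref{Psi}, we conclude that
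$$\|\partial_xG_h\|_{L^2}^2\le C_0Y^2+(C_\alpha\sigma+C\delta)\cro{\sigma Nh}^2(X+Y)^2 .$$
Since $X$ is finite and $\sigma,\delta$ are small, $X\le C_0Y$.

\smallskip\noindent\textbf{Step 3: return to $u$.}
If $N,N'$ are not separated, \eqref{back} expresses both $u_N^+$ and $u_{N'}^+$ in terms of $w$. In $\partial_x(u_N^+\ov{u_{N'}^{+,y}})$, the terms containing $e$ are $O(\delta Y)$ in $L^2$, because all the frequencies are $O(N)$. The terms where the derivative falls on a kernel are $O(\delta Y)$, by \eqref{ker} and \eqref{bG}. The remaining ones are bounded by $C_0\cro{Ny}X$. This proves \eqref{M} with a constant $C_0$, and completes the proof of Proposition \ref{main}. \qed

\section{Estimates for the linearized equation}\label{S6}

We write a solution of the linearized equation as $\partial_x\phi$, where
\begin{equation}\label{lin}
\partial_t\phi=i\omega(D)\phi+2u\,\partial_x\phi .
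\end{equation}
In this section $s>s_\alpha$. Then $s>\ell+\frac{1-\alpha}2$ and $s>\frac34-\frac\alpha2$, so we can fix $r$ with
\begin{equation}\label{r}
\tfrac12<r<\min\{s,\ 2s-1+\alpha,\ \tfrac{1+\alpha}2\}.
\end{equation}
Set $\|\phi\|_*=\|\phi_1\|_\infty+\|\partial_x\phi_1\|_2+\sup_{N>1}N^r\|\phi_N\|_2$.

\begin{proposition}\label{prop:lin}
Let $u$ be as in Proposition \ref{main}, with $c_N=\delta N^{-s}$. Every $H^\infty$ solution of \eqref{lin} satisfies $\sup_{[0,T]}\|\phi(t)\|_*\lesssim\|\phi(0)\|_*$.
\end{proposition}

\begin{proof}
Let
$$\Gamma=\sup_t\|\phi(t)\|_*+\sup_{N,\nu,y}N^rc_\nu^{-1}\|\phi_Nu_\nu^y\|_{L^2},$$
where $N,\nu>1$ are separated. This quantity is finite. We prove that
\begin{equation}\label{Gam}
\Gamma\lesssim\|\phi(0)\|_*+\delta^{1/2}\Gamma .
\end{equation}
Note that $\sum_\lambda\|\phi_\lambda\|_{L^\infty}\lesssim\Gamma$. Since $s+r>1$, we have $\|P_N(u\partial_x\phi)\|_2\lesssim\delta\Gamma$ for $N<N_*$. These frequencies are therefore handled by Duhamel's formula. Let $N\ge N_*$.

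\smallskip\noindent\textbf{Step 1: normal form.}
We have $\chi(\partial_t-\cL_0)\tilde P\phi=2\chi\big((u-V)\partial_x\phi\big)$. Let $B$ be the bilinear expression in $(u-V,\phi)$ with symbol
$$\frac{2\xi_2\,\tilde P(\xi)}{\omega(\xi)-\omega(\xi_1)-\omega(\xi_2)},$$
where $\omega(\xi_2)$ is omitted for the piece $\phi_1$. The piece $(u_\nu,\phi_\lambda)$ has $\nu\sim\max(\lambda,N)$ and size $N^{-1}\nu^{1-\alpha}$. We claim that
\begin{equation}\label{Bphi}
\|B\|_{L^\infty L^2}+\|B\|_{L^2L^\infty}\lesssim\delta\Gamma N^{-r}.
\end{equation}
For $\lambda\lesssim N$, we place $\phi_\lambda$ in $L^\infty$ and obtain $\delta\Gamma N^{\ell-\alpha-s}$. For $\lambda\sim\nu\gg N$, we place it in $L^2$ and apply Bernstein's inequality to the output. This gives $\delta\Gamma N^{-1/2}\sum_\nu\nu^{1-\alpha+\ell-s-r}$. Both bounds suffice, by \eqref{r}.

Thus $v=\tilde P\phi+B$ satisfies $\|v\|_{Z_N}\lesssim\Gamma N^{-r}$.

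\smallskip\noindent\textbf{Step 2: cubic terms.}
We show that
\begin{equation}\label{Fphi}
\|\chi(\partial_t-\cL_0)v\|_{Z_N'}\lesssim\delta\Gamma N^{-r}.
\end{equation}
The term where $\partial_t$ falls on $\phi_1$ is acceptable, since $\|\partial_t\phi_1\|_{L^\infty}\lesssim\Gamma$. By Lemma \ref{transport}, the other terms coming from the piece $(u_\nu,\phi_\lambda)$ are of three kinds. Frequencies are given up to constant factors.
\begin{itemize}
\item[(a)] Inputs $(u_\mu,u_\nu,\phi_\lambda)$ with $\mu\lesssim\nu$, and size $N^{-1}\nu^{1-\alpha}\mu$.
\item[(b)] Inputs $(u_{\nu'},u_{\nu'},\phi_\lambda)$ with $\nu'\gtrsim\nu$, and size $N^{-1}\nu^{2-\alpha}$.
\item[(c)] Inputs $(u_\nu,u_{\nu'},\phi_{\lambda'})$ with $\nu'\sim\max(\lambda,\lambda')$, and size $N^{-1}\nu^{1-\alpha}\lambda'$.
\end{itemize}
Let $p\le P$ be the frequencies of the two factors $u$. Let $Q$ be the larger of $N$ and the frequency of the factor $\phi$. In every case
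\begin{equation}\label{size}
Q\lesssim P,\qquad\text{and the size is}\ \lesssim N^{-1}Q\,p^{1-\alpha}.
\end{equation}
This is clear for (a) and (b), and for (c) when $\nu'\gtrsim\nu$. In (c) with $\nu'\ll\nu$, we have $N\sim\nu$ and $\nu^{1-\alpha}\lambda'\lesssim\nu\,\nu'^{1-\alpha}$. For each $P$, the number of terms is at most a power of $\log P$.

Multiply by $g$, with $\|g\|_{Z_N}\le1$, and assign to $g$ the frequency $N$. If the four frequencies are comparable, we place both factors $u$ in $L^2L^\infty$. This gives $\delta^2\Gamma N^{-r}N^{1-\alpha+2\ell-2s}$, and the last exponent is negative.

Otherwise, we can match the two factors $u$ with $\phi$ and $g$ so that the frequencies in each pair are not near, and are not both equal to $1$. To see this, set aside the factor of lowest frequency. Let $f_1,f_2$ be its two possible partners, and let $f_3$ be the remaining factor. The signed frequencies of $f_1,f_2,f_3$ almost sum to zero. Hence two of them are comparable to $P$, and $f_1,f_2$ are not both near $f_3$. If one of $f_1,f_2$ has frequency much smaller than $P$, match it with $f_3$. If not, match with $f_3$ one that is not near it.

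We now estimate each pair in $L^2$, placing any factor of frequency $1$ in $L^\infty$. By \eqref{size} and $r>\frac12$, the result is
$$\lesssim\delta^2\Gamma N^{-r}\,Q^r\,p^{1-\alpha-s}P^{-s}\lesssim\delta^2\Gamma N^{-r}\big(P^{r-s}+P^{r+1-\alpha-2s}\big).$$
This is summable by \eqref{r}, which proves \eqref{Fphi}.

\smallskip\noindent\textbf{Step 3: conclusion.}
Let $w=Av$, where $A$ is given by Proposition \ref{dress} with $\theta=0$ and the narrow symbol. Then
$$\partial_t|w|^2=\partial_xJ(w,w)+R,\qquad\|R\|_{L^1}\lesssim\delta\Gamma^2N^{-2r}.$$
Hence $N^r\|w\|_{L^\infty L^2}$ is bounded by the right side of \eqref{Gam}. The proof of \eqref{bil} uses only such an identity for each factor. It therefore gives the same bound for $N^rc_\nu^{-1}\|w\,w'^y\|_{L^2}$, where $w'$ is the narrow function of $u$ at a frequency $\nu\ge N_*$ separated from $N$.

As in Corollary \ref{good}, $\phi_N^+=(P_N^++E')w+e$, where $e$ obeys \eqref{Bphi}. Combining this with \eqref{back} for $u_\nu^+$, we obtain the required bounds for $\phi_N$ and $\phi_Nu_\nu^y$. If $N$ or $\nu$ is less than $N_*$, the bilinear bound follows from Bernstein's inequality. This proves \eqref{Gam}.
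\end{proof}

\section{Proof of Theorems \ref{th:shock} and \ref{th:lwp}}\label{S7}

By the classical theory \cite{ABFS}, data in $H^\infty$ have unique smooth solutions, which persist as long as the $H^3$ norm is bounded. We apply the previous sections with an exponent $s_0\in(\tilde s_\alpha,1)$ in place of $s$.

\subsection{A priori estimates}
Set $m_1(f)=\|\partial_xf_1\|_2$, and $m_\nu(f)=\|f_\nu\|_2$ for $\nu>1$. We call $f$ \emph{small} if
$$\|f_1\|_\infty\le\delta\qquad\text{and}\qquad\sup_\nu\nu^{s_0}m_\nu(f)\le\delta .$$
For small nonconstant $f$,
\begin{equation}\label{env}
c_N=\sup_\nu\,m_\nu(f)\min\{(\nu/N)^{s_0},(\nu/N)^{10}\}
\end{equation}
is an envelope. By Young's inequality, $\sum N^{2s}c_N^2\lesssim\|\partial_xf\|_{H^{s-1}}^2$ for $s_0<s\le3$. Proposition \ref{main} and the conservation of the $L^2$ norm show that small smooth data have smooth solutions on $[0,1]$, with
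\begin{equation}\label{apriori}
\sup_{[0,1]}\|u(t)\|_{H^s}\lesssim\|u(0)\|_{H^s},\qquad s_0<s\le3 .
\end{equation}

Since $\frac12<s_0<1$, the rescaled datum $u_0^{(\lambda)}$ is small once $\lambda^\alpha(1+\|u_0\|_{H^{s_0}})$ is small enough. On the torus its period is $2\pi/\lambda$, which is allowed. Taking $s_0<s$ and undoing the scaling proves Theorem \ref{th:lwp} (i).

\subsection{Absence of shocks}
The total variation controls $N\|u_N\|_1$. It is therefore enough to assume that
$$\sup_{t<T^*}\ \sup_{N>1}N^\gamma\|u_N(t)\|_1<\infty$$
for some $\gamma\in(\gamma_\alpha,1)$, and to deduce that $T^*=\infty$. Choose $s_0$ with $\tilde s_\alpha<s_0<\gamma-\ell$.

Let $\eta>0$. We have $\gamma>1-\alpha$. By Bernstein's inequality and the conservation of the $L^2$ norm, a rescaling with $\lambda$ small gives, for all $t<T^*$,
\begin{equation}\label{eta}
\|u_1(t)\|_\infty+\|\partial_xu_1(t)\|_2+\sup_{N>1}N^\gamma\|u_N(t)\|_1\le\eta .
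\end{equation}
Indeed, each term is $O(\lambda^{\alpha+\gamma-1})$. We may also assume that $u(0)$ is small.

Suppose that $u(t_0)$ is small. Then $t_0+1<T^*$, and Proposition \ref{main} applies on $[t_0,t_0+1]$ with $c_N=\delta N^{-s_0}$. Since $1-\frac\kappa2=3\ell$, Lemma \ref{GN}, \eqref{M} and \eqref{eta} give
\begin{align*}
\int_{t_0}^{t_0+1}N^{s_0}\|u_N(t)\|_2\,dt&\lesssim\eta N^{s_0-\gamma}+N^{s_0}\big(\eta N^{-\gamma}\big)^{3/5}\big(N^{3\ell-2s_0}\big)^{1/5}\\
&\lesssim\eta^{3/5}N^{\frac35(s_0+\ell-\gamma)} .
\end{align*}
The last exponent is negative, so we may sum over $N>1$. Hence there is $t_1\in[t_0+\frac12,t_0+1]$ such that
$$\sum_{N>1}N^{s_0}\|u_N(t_1)\|_2\lesssim\eta^{3/5}.$$
The constant does not depend on $t_0$ or $\lambda$. If $\eta$ was chosen small enough, this bound and \eqref{eta} show that $u(t_1)$ is small. By induction $T^*=\infty$, which proves Theorem \ref{th:shock}.

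\subsection{Existence and continuity of the flow map}
Let $s_\alpha<s_0<s\le3$, with $s_0<1$. After rescaling, all data in the ball under consideration are small. It suffices to show that if smooth data $u_0^j$ converge in $H^s$, then their solutions $u^j$ form a Cauchy sequence in $C([0,1]:H^s)$.

Let $u^{j,n}$ be the solution with datum $P_{\le n}u_0^j$, for $n$ large. Join this datum to $u_0^j$ by a segment, which consists of small smooth data. The derivative of the solution along the segment is $\partial_x\phi$, where $\phi$ solves \eqref{lin} with $\phi(0)=\partial_x^{-1}P_{>n}u_0^j$. Since $r>\frac12$, Proposition \ref{prop:lin} gives
$$\sup_j\|u^j-u^{j,n}\|_{L^\infty H^{-1/2}}\lesssim n^{r-1-s_0}\longrightarrow0\qquad(n\to\infty).$$
For fixed $n$, the solutions $u^{j,n}$ are bounded in $H^3$ by \eqref{apriori}. The usual $L^2$ estimate for differences then shows that $(u^{j,n})_j$ is Cauchy in $C([0,1]:L^2)$. Hence $(u^j)$ is Cauchy in $C([0,1]:H^{-1/2})$.

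Finally, the data $u_0^j$ form a precompact subset of $H^s$. Their envelopes \eqref{env} therefore satisfy
$$\sup_j\sum_{N>n}N^{2s}(c_N^j)^2\longrightarrow0\qquad(n\to\infty).$$
By \eqref{E}, the high frequencies of $u^j$ are uniformly small in $L^\infty H^s$. Thus $(u^j)$ is Cauchy in $C([0,1]:H^s)$. Its limit solves \eqref{eq}, since $H^s$ is an algebra. This proves Theorem \ref{th:lwp} (ii).

\end{document}
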